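# A short proof of the cup product formula for hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine, Pepin Lehalleur and Srinivas proved that the cup product on the primitive Hodge cohomology of a smooth hypersurface of degree $e$ is $-e$ times the Scheja–Storch form of its Jacobian ring, over any field in which $e$ is invertible. We deduce this from one Gram determinant. The factor $e$ appears as the degree of the hypersurface, and the sign as the determinant of a hyperbolic plane. The same argument works in weighted projective space.

## 1. Introduction

Let $k$ be a field, $n\ge0$ and $S=k[x_0,\dots,x_{n+1}]$. Let $F\in S_e$ define a smooth hypersurface $X\subset\mathbb P=\mathbb P^{n+1}$, where $e\ge2$ is invertible in $k$. Put
$$F_i=\partial F/\partial x_i,\qquad J=S/(F_0,\dots,F_{n+1}),\qquad d_q=(q+1)e-n-2,\qquad \sigma=(n+2)(e-2).$$
Write $F_i=\sum_j a_{ij}x_j$. The *Scheja–Storch element* $e_F\in J_\sigma$ is the class of $\det(a_{ij})$. It does not depend on the choice of the $a_{ij}$ [SS].

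Let $h\in H^1(X,\Omega^1_X)$ be the hyperplane class. Let $\psi_q:J_{d_q}\to H^q(X,\Omega_X^{n-q})$ be the Griffiths residue maps, normalized as in [LPS] and recalled in §2.

**Theorem 1** ([LPS, Theorem 3.8]). *Let $p+q=n$, $A\in J_{d_q}$ and $B\in J_{d_p}$, and suppose $AB=\lambda e_F$ with $\lambda\in k$. Then*
$$\operatorname{Tr}_{X/k}\big(\psi_q(A)\cup\psi_p(B)\big)=-e\lambda .$$

**Previous work.** The description of primitive cohomology by $J$ is due to Griffiths [G], with extensions by Steenbrink [St] and Dolgachev [Do]. Carlson and Griffiths [CG] compared the products in characteristic zero. Their Čech calculation is also the basis of later work such as [M, V, FK].

Theorem 1 has two proofs in [LPS].

* The first follows [CG]. It multiplies explicit cocycles and pushes the product to $\mathbb P$, using a contraction identity from [CG]. It then evaluates the trace by lifting $F$ to characteristic zero and computing with the Hessian.
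* The second, in the appendix of [LPS], follows signs through a chain of comparisons between Koszul complexes.

**What is new.** The contribution of this paper is the proof. Each $\psi_q$ is contraction with a power of the Kodaira–Spencer class $\kappa\in H^1(X,T_X(-e))$. We choose the Scheja–Storch matrix so that it acts as a second fundamental form, and observe that *it sends $\kappa$ to $h$*. Taking determinants gives, for $n\ge1$,
$$\psi_q(A)\cup\psi_p(B)=-\lambda\,h^n .$$
The only trace to evaluate is therefore $\operatorname{Tr}(h^n)=\deg X$. The proof needs no lifting to characteristic zero, no push-forward of the product to $\mathbb P$, no comparison of Koszul complexes and no vanishing theorem. It is the same in every characteristic, including $2$ and those dividing $e-1$.

Steps 1 and 2 below are short derivations of known facts. Formula (4) is the Carlson–Griffiths cocycle, and (5) also appears in the appendix of [LPS]. The new step is Step 3. It uses the classical relation between the Hessian and the second fundamental form (see [De, §A.2]).

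Theorem 1 is completely proved in §3. Sections 4–6 recover the weighted version and the applications in [LPS] to Euler characteristics and to degenerating hypersurfaces. No result of [LPS] is used.

## 2. Definitions

Let $C=\{F=0\}\setminus\{0\}\subset\mathbb A^{n+2}$ be the cone over $X$. Put
$$E=\sum x_i\partial_i,\qquad \Omega=\iota_E(dx_0\wedge\dots\wedge dx_{n+1}),$$
where $\iota$ is contraction in the first slot. On $C$ we have $dF\neq0$ and $dF(E)=0$. Give $x_i$ and $dx_i$ degree $1$.

Sections of $\Omega^r_X(m)$ are the $r$-forms of degree $m$ on $C$ that are killed by $\iota_E$. They are thus forms on the rank $n$ bundle $T_C/\langle E\rangle$. Sections of $\Omega^r_{\mathbb P}(m)|_X$ are described in the same way, using forms on $T_{\mathbb A^{n+2}}|_C$. The conormal sequences are
$$0\to\Omega_X^{r-1}(m-e)\xrightarrow{\,dF\wedge\,}\Omega^r_{\mathbb P}(m)|_X\to\Omega_X^r(m)\to0. \tag{1}$$

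Define the nowhere vanishing form $\omega\in H^0(\Omega^n_X(n+2-e))$ by $dF\wedge\omega=\Omega$. If $dF(v)=1$ and $u_1,\dots,u_n$ are tangent to $C$, then
$$\omega(u_1,\dots,u_n)=\det(E,v,u_1,\dots,u_n). \tag{2}$$

For $A\in S_{d_q}$, the residue of $A\Omega/F^{q+1}$ is $A\omega\in H^0(\Omega_X^n(qe))$, where we use $F$ to identify $\mathcal O(qX)$ with $\mathcal O(qe)$. With the sign conventions of [LPS, Remarks 2.2–2.3], the connecting map $\delta$ of (1) is *minus* the usual Čech connecting map, and
$$\psi_q(A)=(-1)^{q(q-1)/2}\,\delta^q(A\omega).$$
We check below that this depends only on the class of $A$ in $J$.

The cup product is $(\alpha\cup\beta)_{i_0\dots i_{r+s}}=\alpha_{i_0\dots i_r}\wedge\beta_{i_r\dots i_{r+s}}$. The class $h$ is represented by $h_{ij}=dx_j/x_j-dx_i/x_i$. The trace computes intersection numbers, so
$$\operatorname{Tr}(h^n)=e .$$

To check the sign here, recall that $\operatorname{Tr}_X$ is the connecting map of the logarithmic residue sequence followed by $\operatorname{Tr}_{\mathbb P}$, and that $\operatorname{Tr}_{\mathbb P}(h^{n+1})=1$. The cocycle $h^n$ lifts to $\{dF/F-e\,dx_i/x_i\}\cup h^n$, and minus the coboundary of this lift is $e\,h^{n+1}$.

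## 3. Proof of Theorem 1

### Step 1. The connecting map is contraction with $\kappa$

Cover $X$ by the open sets $\{F_i\ne0\}$, and put
$$v_i=\partial_i/F_i,\qquad \kappa_{ij}=v_j-v_i .$$
Since $dF(v_i)=1$, the vector field $\kappa_{ij}$ is tangent to $C$. On $\{F_i\neq0\}$, the surjection in (1) has the section $\ell_i(\eta)=\iota_{v_i}(dF\wedge\eta)$, and
$$(\ell_j-\ell_i)(\eta)=-dF\wedge\iota_{\kappa_{ij}}\eta .$$

Lift a cocycle $c$ to the cochain $\ell_{i_0}(c_{i_0\dots i_s})$. Its Čech coboundary is $(\ell_{i_1}-\ell_{i_0})(c_{i_1\dots i_{s+1}})$. Hence
$$(\delta c)_{i_0\dots i_{s+1}}=\iota_{\kappa_{i_0i_1}}c_{i_1\dots i_{s+1}} . \tag{3}$$
Abbreviate $\kappa_{i_{s-1}i_s}$ to $\kappa_s$. By (3), $\delta^q(A\omega)$ is represented by $A\,\omega(\kappa_q,\dots,\kappa_1,\cdot)$. Reversing the arguments gives
$$\psi_q(A)=\big[A\,\omega(\kappa_1,\dots,\kappa_q,\cdot)\big]. \tag{4}$$

For fixed $l$, the vector fields $\xi_i=F_lv_i-\partial_l$ are tangent to $C$, and $F_l\kappa_{ij}=\xi_j-\xi_i$. So (3) gives $\delta(F_l\eta)=0$ for every global twisted form $\eta$. Thus $\psi_q$ is well defined on $J$ for $q\ge1$. For $q=0$, the Jacobian ideal is zero in degree $d_0$.

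### Step 2. The cup product depends only on $AB$

For an $n$-form $\omega$ on a bundle of rank $n$,
$$\omega(u_1,\dots,u_q,\cdot)\wedge\omega(u_{q+1},\dots,u_n,\cdot)=\omega(u_1,\dots,u_n)\,\omega . \tag{5}$$
This is a polynomial identity, so to check it we may assume that the $u_s$ form a basis. Write $\omega=c\,\alpha\wedge\beta$, where $\alpha=u_1^*\wedge\dots\wedge u_q^*$ and $\beta=u_{q+1}^*\wedge\dots\wedge u_n^*$. The left side is $c\beta\wedge(-1)^{pq}c\alpha=c^2\alpha\wedge\beta$, as required.

For $G\in S_\sigma$ define
$$\Psi(G)=\big[G\,\omega(\kappa_1,\dots,\kappa_n)\,\omega\big]\in H^n(X,\Omega^n_X).$$
By (4) and (5), for polynomials $A\in S_{d_q}$ and $B\in S_{d_p}$,
$$\psi_q(A)\cup\psi_p(B)=\Psi(AB). \tag{6}$$

The functional $\operatorname{Tr}\circ\Psi$ vanishes on the Jacobian ideal. If $n\ge1$, then $\Psi(G)=\pm\delta^n(G\omega)\cup\omega$, so $\Psi$ itself vanishes there by Step 1.

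If $n=0$, then $\xi_i$ is proportional to $E$, so (2) shows that $F_l\omega=\det(E,\partial_l)$ is a polynomial. Thus $\Psi(F_lG)$ is the residue of the form $\det(E,\partial_l)\,G\,\Omega/F$ on $\mathbb P^1$. Its trace is zero by the residue theorem.

### Step 3. The Scheja–Storch element maps to $-h^n$

There is a tensor $b=\sum b_{ij}\,dx_i\otimes dx_j$, with $b_{ij}\in S_{e-2}$, such that
$$b(\cdot,E)=dF=b(E,\cdot). \tag{7}$$
By linearity it suffices to construct it for a monomial $M=y_1\cdots y_e$, where the $y_s$ are variables, possibly repeated. Take
$$b=M\sum_{s\in\mathbb Z/e}\frac{dy_s}{y_s}\otimes\frac{dy_{s+1}}{y_{s+1}} .$$
(When $e-1$ is invertible, the Hessian matrix divided by $e-1$ also works.) By (7) we have $F_i=\sum_jb_{ij}x_j$, so $D=\det(b_{ij})$ represents $e_F$.

**The tensor $b$ sends $\kappa$ to $h$.** Consider families of local $1$-forms $\theta_i$ of degree $0$ on $C$ with $\theta_i(E)=1$. Any two such forms differ by a section of $\Omega^1_X$. So the class $[\theta_j-\theta_i]\in H^1(\Omega^1_X)$ does not depend on the family. The family $dx_i/x_i$ gives $h$. By (7), the forms $b(v_i,\cdot)$ are another such family. Therefore
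$$h=\big[b(\kappa_{ij},\cdot)\big],\qquad h^n=\big[b(\kappa_1,\cdot)\wedge\dots\wedge b(\kappa_n,\cdot)\big]. \tag{8}$$

**Taking determinants.** Let $v=v_{i_0}$, and let $u_1,\dots,u_n$ be tangent to $C$. Form the Gram matrix of $b$ with rows indexed by $(E,v,\kappa_1,\dots,\kappa_n)$ and columns by $(E,v,u_1,\dots,u_n)$. By (7) it is
$$\begin{pmatrix}0&1&0\\ 1&*&*\\ 0&*&\big(b(\kappa_r,u_s)\big)\end{pmatrix},$$
so its determinant is $-\det\big(b(\kappa_r,u_s)\big)$. By (2) and the multiplicativity of determinants, its determinant is also $D\,\omega(\kappa_1,\dots,\kappa_n)\,\omega(u_1,\dots,u_n)$. Hence
$$D\,\omega(\kappa_1,\dots,\kappa_n)\,\omega=-\,b(\kappa_1,\cdot)\wedge\dots\wedge b(\kappa_n,\cdot).$$
By (8), this says $\Psi(D)=-h^n$.

If $AB=\lambda e_F$ in $J$, Step 2 now gives
$$\operatorname{Tr}\big(\psi_q(A)\cup\psi_p(B)\big)=\lambda\operatorname{Tr}\Psi(D)=-\lambda\operatorname{Tr}(h^n)=-e\lambda .\qquad\blacksquare$$

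## 4. Weighted hypersurfaces

Now give $x_i$ and $dx_i$ degree $w_i\ge1$, and put $w=\prod w_i$ and $N=\sum w_i$. Call $F\in S_e$ *admissible* if:

* $\gcd(w_i)=1$, each $w_i$ divides $e$, and $e$ is invertible in $k$;
* both $C$ and $X=\operatorname{Proj}S/(F)$ are smooth.

This covers the setting of [LPS, Definition 4.2 and Theorem 4.5]. There, the ordinary hypersurface $F(x_0^{w_0},\dots,x_{n+1}^{w_{n+1}})=0$ is also required to be smooth.

Put $d_q=(q+1)e-N$, $\sigma=(n+2)e-2N$ and $E=\sum w_ix_i\partial_i$. Define the twisted sheaves, $\Omega$, $\omega$ and $\psi_q$ on the cone as in §2. Define $h$ using the forms $dx_i/(w_ix_i)$.

**Theorem 2.** *Theorem 1 holds for every admissible $F$ with $J\neq0$.*

*Proof.* The argument of §3 applies after three checks. For $n=0$, note that $\mathbb P(w_0,w_1)\cong\mathbb P^1$.

*The sheaves.* The sequences (1) remain exact, because taking a graded piece is exact. The forms of degree $0$ killed by $\iota_E$ still give the usual sheaf $\Omega^r_X$. Indeed, the chart $x_i\ne0$ is the quotient of the smooth slice $C\cap\{x_i=1\}$ by the $w_i$-th roots of unity, and these forms are the invariant forms on the slice. They form a torsion-free sheaf and $\Omega^r_X$ is locally free, so it suffices to compare the two in codimension at most one. There a tame quotient map is étale locally $(z_1,z_2,\dots)\mapsto(z_1^m,z_2,\dots)$, and the invariant forms are exactly the pull-backs.

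*The degree.* The map $\mathbb P^{n+1}\to\mathbb P(w_0,\dots,w_{n+1})$ given by the powers $x_i^{w_i}$ has degree $w$. So the line bundle $\mathcal O(e)$ on the target has top self-intersection $e^{n+1}/w$. Since $X$ is a divisor of $\mathcal O(e)$ and $eh=c_1(\mathcal O_X(e))$, we get $\operatorname{Tr}(h^n)=e/w$.

*The tensor $b$.* Let $M=y_1\cdots y_m$ be a monomial of $F$, and put $\nu_s=\deg y_s$. We have $m\ge2$, since $J\ne0$. If $m=2$, then $\nu_1$ and $\nu_2$ both divide their sum, so they are equal. Take $b=\nu_1^{-1}(dy_1\otimes dy_2+dy_2\otimes dy_1)$. If $m\ge3$, put $\epsilon_s=dy_s/(\nu_sy_s)$ and take
$$b=M\sum_{s\in\mathbb Z/m}\nu_s\big(\epsilon_s\otimes\epsilon_{s+1}+\epsilon_{s-1}\otimes\epsilon_s-\epsilon_{s-1}\otimes\epsilon_{s+1}\big).$$
The coefficients are polynomials, and (7) holds because $\epsilon_s(E)=1$.

Now $F_i=\sum_jb_{ij}w_jx_j$, so $wD$ represents $e_F$. Hence $\operatorname{Tr}\Psi(wD)=-w\cdot e/w=-e$. $\blacksquare$

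## 5. The whole Hodge form

Let $F$ be admissible. This includes the unweighted case, where $w=1$. The ring $J$ is a complete intersection with socle generated by $e_F$ [SS]. So the coefficient of $e_F$ in a product defines a nondegenerate form $\mu_F$ on $J$, the *Scheja–Storch form*. If $J=0$, put $\mu_F=0$.

Let $\mu_F^\circ$ be the restriction of $\mu_F$ to $\bigoplus_{q=0}^nJ_{d_q}$. It is nondegenerate because $d_q+d_{n-q}=\sigma$.

**Corollary 3** ([LPS, Corollary 3.9 and Theorem 4.5]). *The cup product form on $\bigoplus_{p+q=n}H^q(\Omega^p_X)$ is isometric to*
$$\langle-e\rangle\mu_F^\circ\quad(n\text{ odd}),\qquad \langle ew\rangle\perp\langle-e\rangle\mu_F^\circ\quad(n\text{ even}).$$
*The isometry is given by the $\psi_q$ and, for even $n$, the line spanned by $h^{n/2}$. In every other total degree, Hodge cohomology is spanned by powers of $h$.*

*Proof.* By Theorems 1 and 2, the $\psi_q$ embed $\langle-e\rangle\mu_F^\circ$ isometrically. Also $\operatorname{Tr}(h^n)=e/w$ and $\langle e/w\rangle=\langle ew\rangle$. What remains is the classical additive statement [G, St, Do], of which we include a proof.

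For $n=0$, the residue sequence on $\mathbb P^1$ shows that the image of $\psi_0$ is $\ker\operatorname{Tr}=1^\perp$.

Let $n\ge1$. From the cohomology of the sheaves $\mathcal O(m)$ on the ambient space, $H^0(\mathcal O_X(m))=(S/F)_m$. Likewise $H^j(\mathcal O_X(m))=0$ if $0<j<n$, or if $j=n$ and $m>e-N$.

Let $\Lambda^r(m)$ be the sheaf on $X$ of *all* $r$-forms of degree $m$ on $C$. The corresponding sheaf of ambient forms is $\mathcal M^r(m)=\bigoplus_{|I|=r}\mathcal O_X(m-\sum_{i\in I}w_i)$. There are exact sequences
$$0\to\Lambda^{r-1}(m-e)\xrightarrow{dF\wedge}\mathcal M^r(m)\to\Lambda^r(m)\to0, \tag{9}$$
$$0\to\Omega^r_X\to\Lambda^r\xrightarrow{\iota_E}\Omega_X^{r-1}\to0 . \tag{10}$$
Sequence (10) is locally split by $\theta_i\wedge$, so its connecting map is $\pm h\cup$.

Up to sign, $\iota_E$ maps (9) to (1), and it identifies $\Lambda^{n+1}(m)$ with $\Omega^n_X(m)$. So $\pm\psi_q$ is the composite
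$$S_{d_q}\twoheadrightarrow H^0(\Lambda^{n+1}(qe))\to H^1(\Lambda^n((q-1)e))\to\dots\to H^q(\Lambda^{p+1})\xrightarrow{\iota_E}H^q(\Omega^p_X).$$
The $j$-th connecting map is onto, because $H^j(\mathcal M^{n+2-j}((q-j+1)e))=0$ for $1\le j\le q$. By (10), the image of $\psi_q$ is therefore the primitive part $\ker(h\cup)$.

Induction on $r$ in (9) gives $H^j(\Lambda^r(m))=0$ for $m\le0$ and $0<j+r<n$. By (10), Hodge cohomology in total degree less than $n$ is spanned by powers of $h$. By Serre duality and $\operatorname{Tr}(h^n)\ne0$, the same holds in total degree greater than $n$. So $\ker(h\cup)$ is all of $H^q(\Omega_X^p)$ if $p\neq q$, and is $(h^p)^\perp$ if $p=q$. $\blacksquare$

## 6. Euler characteristics and the conductor formula

Assume $\operatorname{char}k\ne2$. An element of $\mathrm{GW}(k)$ is determined by its rank and its class in the Witt ring $W(k)$.

We use the theorem of Levine and Raksit [LR, Theorem 1.3]. For $X$ smooth and projective of dimension $n$, it says that $\chi(X/k)$ has rank $\sum(-1)^{i+j}\dim H^i(\Omega^j_X)$. Its Witt class is that of the cup product form on $H^{n/2}(\Omega_X^{n/2})$, or zero if $n$ is odd. For imperfect $k$ one passes to the perfect closure, which does not change $\mathrm{GW}$.

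Let $\rho(F)=\sum_{q=0}^n\dim J_{d_q}$. This is the dimension of the part of $J$ in degrees $\equiv-N\pmod e$. Only $J_{\sigma/2}$ contributes to the Witt class of $\mu_F$. So Corollary 3 determines $\chi(X/k)$:
$$\operatorname{rk}\chi(X/k)=n+1+(-1)^n\rho(F),\qquad
\chi(X/k)=\begin{cases}\langle ew\rangle-\langle e\rangle\mu_F&n\text{ even}\\ 0&n\text{ odd}\end{cases}\quad\text{in }W(k). \tag{11}$$

Let $\mathcal O$ be a discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $k$. Let $\mathrm{sp}_t:\mathrm{GW}(K)\to\mathrm{GW}(k)$ be the ring map sending $\langle t^mu\rangle$ to $\langle\bar u\rangle$ for $u\in\mathcal O^\times$. The compactly supported Euler characteristic $\chi_c$ is additive and multiplicative, equals $\chi$ on smooth projective schemes, and satisfies $\chi_c(\mathbb A^1)=\langle-1\rangle$.

Let $n\ge1$, and let $f\in\mathcal O[x_0,\dots,x_n]$ be weighted homogeneous of degree $e\ge2$, with reduction $\bar f$. Put $w_{n+1}=1$ and $F=f-tx_{n+1}^e$. Let $X_K$ and $X_0$ be the generic and special fibres of $\{F=0\}$.

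**Corollary 4** (cf. [LPS, Theorems 5.2(2) and 5.3]). *Suppose that $\bar f$ is admissible over $k$ and $F$ is admissible over $K$. Then*
$$\mathrm{sp}_t\,\chi(X_K/K)-\chi_c(X_0/k)=\langle ew\rangle-\langle1\rangle+(-\langle e\rangle)^n\mu_{\bar f}\quad\text{in }\mathrm{GW}(k).$$

When all weights are $1$, the second hypothesis follows from the first. In [LPS], the form $\mu_{\bar f}$ is written as a local Euler class, using [BW].

*Proof.* Let $Z\subset\mathbb P(w_0,\dots,w_n)$ be defined by $\bar f$. Then $X_0$ is the disjoint union of $Z$, the vertex, and the punctured affine cone over $Z$. Over each coordinate stratum of $Z$, the punctured cone is a product with $\mathbb G_m$. Hence
$$\chi_c(X_0/k)=\langle1\rangle+\langle-1\rangle\chi(Z/k).$$

The partial derivatives of $\bar f$ form a regular sequence. So $J(f)$ is free over $\mathcal O$, its Scheja–Storch form is unimodular, and $\mathrm{sp}_t\mu_f=\mu_{\bar f}$. Moreover
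$$J(F)=J(f)\otimes_{\mathcal O}K[x]/(x^{e-1}),\qquad e_F=e_f\cdot(-et)x^{e-2}.$$

*Ranks.* The monomials $1,x,\dots,x^{e-2}$ represent every degree modulo $e$ except $-1$. It follows that $\rho(F)+\rho(\bar f)=\dim J(\bar f)$. By (11), both sides have rank $(-1)^n\dim J(\bar f)$.

*Witt classes.* Apply (11) to $X_K$ and $Z$.

* If $n$ is odd, the left side is $-\langle1\rangle+\chi(Z/k)=\langle ew\rangle-\langle1\rangle-\langle e\rangle\mu_{\bar f}$.
* If $n$ and $e$ are even, then $\mu_F=\langle-et\rangle\mu_f$ in $W(K)$. So the left side is $\langle ew\rangle-\langle1\rangle+\mu_{\bar f}$.
* If $n$ is even and $e$ is odd, then $K[x]/(x^{e-1})$ and $J(\bar f)$ have odd socle degree. So $\mu_F$ and $\mu_{\bar f}$ are hyperbolic, and both sides equal $\langle ew\rangle-\langle1\rangle$. $\blacksquare$

## References

[BW] T. Bachmann, K. Wickelgren, *Euler classes: six-functors formalism, dualities, integrality and linear subspaces of complete intersections*, J. Inst. Math. Jussieu 22 (2023).

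[CG] J. Carlson, P. Griffiths, *Infinitesimal variations of Hodge structure and the global Torelli problem*, Journées de géométrie algébrique d'Angers 1979, Sijthoff & Noordhoff, 1980, 51–76.

[De] T. Dedieu, *Some classical formulæ for curves and surfaces*, arXiv:2510.18686.

[Do] I. Dolgachev, *Weighted projective varieties*, Lecture Notes in Math. 956, Springer, 1982, 34–71.

[FK] D. Favero, T. L. Kelly, *The Chern character of a coherent sheaf on a smooth projective hypersurface*, arXiv:2609.12759.

[G] P. Griffiths, *On the periods of certain rational integrals I, II*, Ann. of Math. 90 (1969), 460–541.

[LPS] M. Levine, S. Pepin Lehalleur, V. Srinivas, *Euler characteristics of homogeneous and weighted-homogeneous hypersurfaces*, arXiv:2101.00482.

[LR] M. Levine, A. Raksit, *Motivic Gauss–Bonnet formulas*, Algebra Number Theory 14 (2020), 1801–1851.

[M] A. Mavlyutov, *Semiample hypersurfaces in toric varieties*, arXiv:math/9812163.

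[SS] G. Scheja, U. Storch, *Über Spurfunktionen bei vollständigen Durchschnitten*, J. Reine Angew. Math. 278/279 (1975), 174–190.

[St] J. Steenbrink, *Intersection form for quasi-homogeneous singularities*, Compositio Math. 34 (1977), 211–223.

[V] R. Villaflor Loyola, *Periods of complete intersection algebraic cycles*, arXiv:1812.03964.
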